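\documentclass[11pt]{amsart}
\usepackage{amssymb, geometry, enumitem, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\del}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}

\title{A short proof of the invariance of Massey inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Massey product, $A_\infty$ algebra, homotopy inner product, homotopy transfer}
\subjclass[2020]{55S30}

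\begin{document}

\begin{abstract}
Poirier, Tradler and Wilson proved that their Massey inner products are well defined, natural, and unchanged by homotopy transfer. We derive all three statements from one lemma on regrouping cyclic words and one induction. The transfer enters through a single equation, and no sums over trees occur. The same induction gives invariance under every quasi-isomorphism, over any commutative ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A Massey product is a set of cohomology classes, obtained by solving a system of cochain equations in all possible ways \cite{Mas}. Its usefulness rests on the fact that this set does not depend on the cochain model. The theory is developed in \cite{Kr, May} for differential graded algebras, and in \cite{St, LW} for $A_\infty$ algebras.

Poirier, Tradler and Wilson \cite{PTW} extended it to triples $(A,M,I)$, where $A$ is an $A_\infty$ algebra over a commutative ring $R$, $M$ is an $A_\infty$ bimodule, and $I:M\to M^*$ is a homotopy inner product in the sense of \cite{T}. To a tuple of cocycles
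\[
a=(a_1,\dots,a_n)\in A^{\times k}\times M\times A^{\times \ell}\times M,\qquad n=k+\ell+2,
\]
they assign a set $\la a\ra_I\subseteq R$, the \emph{Massey inner product}. Their central result is that this set is an invariant, in the sense of parts (1), (2) and (4) below. The definitions are recalled in the next two sections.

\begin{theorem}\label{THM:main}
Let $R$ be any commutative unital ring, and let $\phi:(A,M,I)\to(B,N,J)$ be a morphism of triples, with linear part $\phi_1$.
\begin{enumerate}
\item The set $\la a\ra_I$ depends only on the cohomology classes of the $a_i$.
\item There is an inclusion $\la a_1,\dots,a_n\ra_I\subseteq\la\phi_1a_1,\dots,\phi_1a_n\ra_J$.
\item The inclusion is an equality if $\phi_1$ is a quasi-isomorphism on the algebra and on the module.
\item The inclusion is an equality if $\phi:A\to B$ is the morphism given by homotopy transfer (Setup \ref{SETUP:transfer}), $M=A$, $N=B$, and $I$ is the pullback of $J$.
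\end{enumerate}
\end{theorem}

Parts (1), (2) and (4) are Lemma 4.6, Proposition 4.10 and Theorem 4.19 of \cite{PTW}. Part (3) strengthens Corollary 4.12 there, which asks for morphisms in both directions. Part (4) is not a case of (3), because the transfer data are only required to give a one-sided homotopy inverse.

The proof in \cite{PTW} makes a separate cancellation of staircases for each property. For (4) it then normalizes a defining system by means of the chain homotopy, and twice expands the transferred structure into planar trees, whose terms cancel in pairs. Two observations let us do without these computations.
\begin{itemize}[label={-}]
\item A defining system can be evaluated on words by the same formula as an $A_\infty$ morphism, and its values are cycles. The products and the inner product both vanish on boundaries. So the single identity \eqref{EQU:boundary} shows that modifying a defining system preserves its equations and also its value.
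\item Every transferred product is the image, under a chain map, of a sum of products in $B$. Hence each obstruction to lifting a defining system from $B$ to $A$ is visibly exact; see \eqref{EQU:exact}. The chain homotopy plays no part in the lifting, and one induction proves both (3) and (4).
\end{itemize}

Several ingredients have precedents. For linear words, Lemma \ref{LEM:regroup} is the familiar calculus of twisting elements in the bar construction; see \cite[Section 3]{LW}. Gauge invariant functions of Maurer--Cartan elements are built from Hochschild chains and inner products in \cite{ATZ, CL}. The modification in Lemma \ref{LEM:move} is the one in \cite[Lemma 2.5]{PTW}, and only its verification differs. Lifting a defining system entry by entry along a quasi-isomorphism is classical \cite{May}. Tradler and Wilson \cite[Proposition 2.1]{TW} recently used it to prove the analogue of (3) for commutative dgas with $k=\ell=1$. Related comparison theorems for Maurer--Cartan elements are the Goldman--Millson theorem of \cite{MR}, over a field, and the Kuranishi theorems of \cite{Ba, G}, for $L_\infty$ algebras with side conditions on the homotopy. We use none of these results. The only theorem we quote is the existence of the transferred structure, which is needed to state (4).

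Section \ref{SEC:words} expresses the definitions in terms of words and proves the regrouping lemma. Section \ref{SEC:MIP} proves Theorem \ref{THM:main} and deduces the obstruction to formality. Section \ref{SEC:ordinary} records what the argument gives for ordinary Massey products.

\section{Words for $A_\infty$ inner products}\label{SEC:words}

\subsection{Background on $A_\infty$ structures}\label{SEC:background}

Modules are graded, elements are homogeneous, and all signs come from the Koszul rule. We work throughout with the shifted modules $\ul A$ and $\ul M$, whose degrees are lowered by one, and we put $V=\ul A\oplus\ul M$. Elements of $\ul A$ are \emph{algebra letters} and elements of $\ul M$ are \emph{module letters}. These two types are kept distinct even when $M=A$. Elementary tensors in
\[
L=\bigoplus_{r\geq1}\ul A^{\ot r}\ \oplus\bigoplus_{r,s\geq0}\ul A^{\ot r}\ot\ul M\ot\ul A^{\ot s}
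\qquad\text{and}\qquad
W=\bigoplus_{r,s\geq0}\ul A^{\ot r}\ot\ul M\ot\ul A^{\ot s}\ot\ul M
\]
are called \emph{linear words} and \emph{cyclic words}, respectively. We picture the letters of a cyclic word on a circle, remembering which module letter is the last one.

A \emph{block} of a word is a nonempty string of consecutive letters containing at most one module letter. In a cyclic word, consecutive means consecutive on the circle. Every block is a linear word. It is \emph{proper} if it is not the whole word, which is automatic in a cyclic word. A \emph{cutting} is a partition of a word into blocks.

A \emph{letter map} is a homogeneous linear map from linear words to letters, whose value is a module letter or an algebra letter according as the word does or does not contain a module letter. Given a cutting and a letter map for each block, we obtain a new word by applying the tensor product of these maps. A cyclic word is first rotated, with the Koszul sign, so that the block containing its last letter comes last. If at most one of the maps has odd degree, we may equally well start at any other block and rotate the result back, by naturality of the Koszul symmetry.

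For letter maps $\phi$ and $\psi$ with $|\phi|=0$, define two operators on linear and cyclic words:
\begin{itemize}[label={-}]
\item $\wh\phi$ sums over all cuttings, applying $\phi$ to each block;
\item $\wh\phi[\psi]$ sums over all cuttings with one distinguished block, applying $\psi$ to that block and $\phi$ to the others.
\end{itemize}
To evaluate these on a given word, we only need $\phi$ and $\psi$ to be defined on its blocks.

The shifted operations of $A$ and $M$ form a letter map $b$ of degree $1$. Write $b=d+b_+$, where $d$ is the part on single letters and $b_+$ is the part on longer words. Let $\del$ be the operator which sums over all blocks of a word, applying $b$ to the block and leaving the other letters alone. We use the same symbols for a second pair $(B,N)$. The definitions of \cite[Sections 2.1, 3.1, 4.1 and 4.3]{PTW} now read as follows.

\begin{definition}\label{DEF:dictionary}\quad
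\begin{enumerate}
\item The \emph{$A_\infty$ relations} for $A$ and $M$ say that $b\del=0$ on $L$.
\item A \emph{morphism} $(A,M)\to(B,N)$ is a letter map $\phi$ of degree zero with $b\wh\phi=\phi\del$ on $L$. Its restriction to single letters is a chain map $\phi_1$.
\item A \emph{homotopy inner product} is a linear map $I:W\to R$ with $I\del=0$. It is \emph{exact} if $I=G\del$ for some linear map $G:W\to R$.
\item The \emph{pullback} of an inner product $J$ along $\phi$ is $\phi^\sharp J=J\wh\phi$. We call $\phi$ a \emph{morphism of triples} $(A,M,I)\to(B,N,J)$ if $J\wh\phi-I$ is exact.
\end{enumerate}
\end{definition}

In (2), $\phi$ combines an algebra morphism with a module morphism over it. (A module morphism of nonzero degree is one of degree zero into a shift of its target.) In (3), the last letter is the argument on which an element of $M^*$ is evaluated. The blocks avoiding it give the first three sums of \cite[(4.2)]{PTW}, and the blocks containing it give the fourth. Part (4) is \cite[(4.3) and Definition 4.9]{PTW}.

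\subsection{Regrouping}

\begin{lemma}\label{LEM:regroup}
Let $\tau$ be a linear or cyclic word, and let $x$ be a letter map of degree zero, defined on the blocks of $\tau$ and with values in $V$.
\begin{enumerate}[label=(\alph*)]
\item For every letter map $\phi$ of degree zero on $L$, we have $\wh\phi\,\wh x(\tau)=\wh{\phi_*x}(\tau)$, where $\phi_*x:=\phi\wh x$.
\end{enumerate}
Suppose in addition that $b\wh x$ vanishes on the proper blocks of $\tau$.
\begin{enumerate}[label=(\alph*),start=2]
\item If $\tau$ is linear, then $\del\wh x(\tau)=b\wh x(\tau)$. If $\tau$ is cyclic, then $\del\wh x(\tau)=0$.
\item For every letter map $z$ on the blocks of $\tau$, we have $\del\big(\wh x[z](\tau)\big)=\wh x[w](\tau)$, where $w:=b\circ\wh x[z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A term on the left is given by a cutting of $\tau$ and a cutting of the resulting word. Since $x$ preserves the number of module letters, this is the same as a coarser cutting of $\tau$ together with a cutting of each of its blocks, which gives a term on the right. The signs agree because all maps have degree zero.

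(b) A term of $\del\wh x(\tau)$ is given by a cutting of $\tau$ and a run of its blocks which is fed into $b$. Merge this run into one block $\ga$. If $\tau$ is cyclic, rotate $\ga$ to the front. Keeping everything outside $\ga$ fixed and summing over the cuttings of $\ga$ produces the tensor factor $b\wh x(\ga)$. This is zero unless $\ga=\tau$, which can happen only if $\tau$ is linear.

(c) Merge in the same way. If the distinguished block lies outside $\ga$, then $\ga$ is proper, the sign does not depend on the cutting of $\ga$, and we again get the factor $b\wh x(\ga)=0$. If it lies inside $\ga$, summing over the cuttings of $\ga$ and their distinguished blocks applies $w$ to $\ga$. No further sign appears, as the maps outside $\ga$ have degree zero. These terms add up to $\wh x[w](\tau)$.
\end{proof}

\section{Invariance of Massey inner products}\label{SEC:MIP}

\subsection{Defining systems and naturality}

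Fix $k,\ell\geq0$ and cocycles $a_1,\dots,a_n\in V$, where $n=k+\ell+2$ and the module letters are $a_{k+1}$ and $a_n$. Let $t_i$ be a formal letter with the type and degree of $a_i$, and consider the cyclic word $t=t_1\ot\dots\ot t_n$. From now on, blocks are blocks of $t$.

\begin{definition}
A \emph{system} is a letter map $x$ of degree zero on the blocks, that is, a choice of $x(\al)\in V$ of the right type and degree for each block $\al$. It is a \emph{defining system} if $b\wh x(\al)=0$ for all $\al$, and it is a defining system \emph{for $a$} if also $x(t_i)=a_i$ for all $i$. The \emph{Massey inner product} is
\[
\la a\ra_I=\big\{\,I\wh x(t)\ \big|\ x\text{ is a defining system for }a\,\big\}\subseteq R.
\]
\end{definition}

This agrees with \cite[Definitions 4.3 and 4.5]{PTW}. The blocks avoiding $t_n$ index one of the two triangular systems there, and the blocks avoiding $t_{k+1}$ index the other. The element $b\wh x(\al)$ is $dx(\al)$ plus the staircase product over $\al$. The cuttings of $t$ are the cyclic staircases, and the sign in \cite[(4.7)]{PTW} is the sign of rotating $t$.

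\begin{example}
Let $k=\ell=1$, and write $x_{41}$ for $x(t_4\ot t_1)$, and so on. With $\epsilon=(-1)^{|t_1|(|t_2|+|t_3|+|t_4|)}$,
\begin{align*}
\wh x(t)={}&(x_1\ot x_2+x_{12})\ot(x_3\ot x_4+x_{34})+(x_1\ot x_{23}+x_{123})\ot x_4\\
&+\epsilon\,(x_2\ot x_3\ot x_{41}+x_2\ot x_{341}+x_{23}\ot x_{41}).
\end{align*}
Applying $I$ gives the nine terms of \cite[(4.9)]{PTW}.
\end{example}

Any entry of a defining system can be changed by a coboundary.

\begin{lemma}\label{LEM:move}
Let $y$ be a defining system, $\al$ a block, and $c$ a letter with the type of $y(\al)$ and degree $|\al|-1$. There is a defining system $y'$ which agrees with $y$ on the blocks not containing $\al$, such that $y'(\al)=y(\al)+dc$ and $I\wh{y'}(t)=I\wh y(t)$ for every inner product $I$.
\end{lemma}

\begin{proof}
Let $z$ take the value $c$ on $\al$ and zero on all other blocks. Put $w=b\circ\wh y[z]$ and $y'=y+w$. Then $w$ has degree zero, $w(\al)=dc$, and $w$ vanishes on the blocks not containing $\al$. At most one block of a cutting contains $\al$, so no term of $\wh{y'}$ involves $w$ twice. By Lemma \ref{LEM:regroup}(c),
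\begin{equation}\label{EQU:boundary}
\wh{y'}=\wh y+\wh y[w]=\wh y+\del\circ\wh y[z]
\end{equation}
on $t$ and on each block. The lemma follows from $b\del=0$ and $I\del=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}(1) and (2)]
Lemma \ref{LEM:move} with $\al=t_i$ shows that replacing $a_i$ by $a_i+dc$ loses no element of $\la a\ra_I$. By symmetry it gains none, which proves (1).

For (2), write $J\wh\phi=I+G\del$, and let $x$ be a defining system for $a$. By Lemma \ref{LEM:regroup}(b), $\del\wh x$ vanishes on $t$ and on each block. Lemma \ref{LEM:regroup}(a) then gives
\begin{equation}\label{EQU:natural}
b\,\wh{\phi_*x}(\al)=b\wh\phi\,\wh x(\al)=\phi\del\wh x(\al)=0,
\qquad
J\,\wh{\phi_*x}(t)=(I+G\del)\wh x(t)=I\wh x(t).
\end{equation}
Thus $\phi_*x$ is a defining system for $\phi_1a$ with the same value as $x$.
\end{proof}

\subsection{Lifting defining systems}

\begin{proposition}\label{PROP:lift}
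Let $\phi:(A,M,I)\to(B,N,J)$ be a morphism of triples with $\phi_1$ surjective on cohomology. Assume that either
\begin{enumerate}[label=(\roman*)]
\item $\phi_1$ is injective on cohomology, or
\item $b_+=\rho\,b_+\wh\phi$ on $L$, for some chain map $\rho:\ul B\oplus\ul N\to\ul A\oplus\ul M$ preserving types.
\end{enumerate}
Then $\la a\ra_I=\la\phi_1a\ra_J$.
\end{proposition}

\begin{proof}
Let $y$ be a defining system for $\phi_1a$. We visit the blocks in order of length. Along the way we define $x$, and we modify $y$ using Lemma \ref{LEM:move}, so that every visited block $\ga$ satisfies
\begin{equation}\label{EQU:induction}
b\wh x(\ga)=0\qquad\text{and}\qquad\phi\wh x(\ga)=y(\ga).
\end{equation}
At the end, $x$ is a defining system with $\phi_*x=y$, and $J\wh y(t)$ has never changed. By \eqref{EQU:natural} this value equals $I\wh x(t)$, so it lies in $\la a\ra_I$, as required.

On single letters put $x(t_i)=a_i$. Now let $\al$ be the next block, of length at least two. Set $x(\al)=0$ provisionally, and consider the two errors
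\[
s=b\wh x(\al),\qquad e=\phi\wh x(\al)-y(\al).
\]
Since \eqref{EQU:induction} holds on the proper blocks of $\al$, parts (b) and (a) of Lemma \ref{LEM:regroup} give
\[
\del\wh x(\al)=s,\qquad\wh\phi\,\wh x(\al)=\wh y(\al)+e.
\]
Apply $b$ to both equations. Using $b\del=0$, $b\wh\phi=\phi\del$ and $b\wh y=0$, we obtain
\[
ds=0,\qquad\phi_1s=de.
\]
Under (i), it follows that $s$ is exact. Under (ii), $s$ is also exact: since $x(\al)=0$ and $b_+e=0$,
\begin{equation}\label{EQU:exact}
s=b_+\wh x(\al)=\rho\,b_+\wh\phi\,\wh x(\al)=\rho\,b_+\wh y(\al)=-\rho\,dy(\al)=-d\rho\,y(\al).
\end{equation}

Choose $u$ with $du=-s$. Then $e+\phi_1u$ is a cocycle. As $\phi_1$ is surjective on cohomology, we may add a cocycle to $u$ so that $e+\phi_1u=dc$ for some $c$. All our maps preserve types, so $u$ and $c$ can be taken of the type of $\al$. Now set $x(\al)=u$. This gives
\[
b\wh x(\al)=s+du=0,\qquad\phi\wh x(\al)=y(\al)+e+\phi_1u=y(\al)+dc.
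\]
After we replace $y$ by the system $y'$ of Lemma \ref{LEM:move}, condition \eqref{EQU:induction} holds at $\al$. It still holds at the earlier blocks, since none of them contains $\al$.
\end{proof}

Case (i) is Theorem \ref{THM:main}(3).

\subsection{Homotopy transfer and formality}

We recall the transfer theorem in the form used in \cite[Setup 4.17 and Theorem 4.18]{PTW}.

\begin{setup}\label{SETUP:transfer}
Let $(B,\nu)$ be an $A_\infty$ algebra and $(A,d)$ a complex. Let $f:B\to A$ and $g:A\to B$ be chain maps, and let $h$ satisfy $gf-\mathrm{id}_B=dh+hd$. Nothing is assumed about $fg$, and there are no side conditions on $h$. Put $\mu_1=d$ and $\phi_1=g$, and for $r\geq2$ define shifted maps recursively by
\begin{equation}\label{EQU:transfer}
q_r=\sum_{j\geq2}\ \sum_{r_1+\dots+r_j=r}\nu_j(\phi_{r_1}\ot\dots\ot\phi_{r_j}),
\qquad\mu_r=fq_r,\qquad\phi_r=hq_r.
\end{equation}
Then $(A,\mu)$ is an $A_\infty$ algebra and $\phi:A\to B$ is an $A_\infty$ morphism \cite{M}. In the notation of \cite{PTW}, $q_r=p_rg^{\ot r}$ and $\phi_r=k_r$. We regard $A$ and $B$ as modules over themselves, so that $b$ and $\phi$ are given by the same formulas on words with and without a module letter.
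\end{setup}

\begin{proof}[Proof of Theorem \ref{THM:main}(4)]
The map $g$ is surjective on cohomology, because $gf$ is homotopic to the identity. By \eqref{EQU:transfer}, $q_r$ is the restriction of $b_+\wh\phi$ to words of length $r$. So $\mu_r=fq_r$ is condition (ii) of Proposition \ref{PROP:lift}, with $\rho=f\oplus f$.
\end{proof}

\begin{remark}
Surjectivity on cohomology alone does not suffice in Proposition \ref{PROP:lift}. Take $B=N=0$ and $I=0$, and let $A=M$ be a dga with zero differential. If $k\geq1$ and $a_1a_2\neq0$, then $\la a\ra_I$ is empty, whereas $\la\phi_1a\ra_J=\{0\}$.
\end{remark}

Call a triple \emph{formal} if a zigzag of quasi-isomorphisms of triples joins it to one in which $b$ and $I$ vanish except on words of two letters. This includes the triples that are formal in the sense of \cite[Definition 4.13]{PTW}.

\begin{corollary}
If $(A,M,I)$ is formal and $k+\ell\geq1$, then $\la a\ra_I$ is empty or contains $0$.
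\end{corollary}

\begin{proof}
By Theorem \ref{THM:main}(1) and (3), we may assume that $b$ and $I$ vanish except on words of two letters. If a defining system exists, then $b(a_i\ot a_{i+1})=0$ for each block $t_i\ot t_{i+1}$, with indices modulo $n$. So there is a defining system $x$ for $a$ which is zero on all blocks of length at least two. Its value is $I(a_1\ot\dots\ot a_n)$, which is zero because $n\geq3$.
\end{proof}

\section{Invariance of ordinary Massey products}\label{SEC:ordinary}

Now let $t=t_1\ot\dots\ot t_n$ be a linear word with $n\geq3$, and call a system $x$ defining if $b\wh x$ vanishes on the proper blocks. By Lemma \ref{LEM:regroup}(b), the letter $b\wh x(t)=\del\wh x(t)$ is a cocycle, and its class does not depend on the entry $x(t)$. The classes obtained with $x(t_i)=a_i$ form the ordinary Massey product $\la a\ra$ of \cite[Sections 2.2 and 3.2]{PTW}. It lies in $H(M)$ if one input is a module letter, and in $H(A)$ otherwise.

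\begin{corollary}
The set $\la a\ra$ depends only on the classes of the $a_i$, and $(\phi_1)_*\la a\ra\subseteq\la\phi_1a\ra$ for every morphism $\phi$. Equality holds for quasi-isomorphisms and in Setup \ref{SETUP:transfer}.
\end{corollary}

\begin{proof}
Equation \eqref{EQU:boundary} still holds, and shows that $b\wh{y'}=b\wh y$ on every block, including $t$. This gives the first claim. Lemma \ref{LEM:regroup} gives $b\,\wh{\phi_*x}=\phi\del\wh x=\phi_1b\wh x$ on every block, and hence the inclusion. For equality, run the induction of Proposition \ref{PROP:lift} through the proper blocks. It leaves $b\wh y(t)$ unchanged, and ends with $\phi_*x=y$ on all proper blocks. Therefore $\phi_1b\wh x(t)$ and $b\wh y(t)$ are cohomologous.
\end{proof}

\end{document}
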